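# Exponential breakdown of Pauli twirling in the color code under circuit-level coherent noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations up to distance 7 indicate that the hexagonal color code fails more often under coherent over-rotations than Pauli twirling predicts. We prove that the discrepancy is exponential in the distance $d$ at a fixed, sufficiently small angle $\theta$, for circuit-level noise and optimal decoding. After one error correction cycle, the true failure probability exceeds the twirled one by a factor of at least $e^{\sqrt\theta\,d/3}$. After two or more cycles, the ratio is $2^{\pm(1/4+O(\theta^{1/4}))d}$, with a sign set by the initial values of the $X$ stabilizers. Our lower bounds for coherent noise hold for every decoder, outside a set of angles of very small relative measure. For amplitude damping, twirling gives the correct leading suppression rate.

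---

The code distances needed for fault tolerance are usually estimated by extrapolating simulations of Pauli noise. Other noise is first replaced by its Pauli twirling approximation (PTA). The extrapolation is only reliable if twirling preserves the rate at which the logical error decays with distance.

Barone, Jaschke, Siloi and Montangero [1] tested this for the hexagonal color code with tree tensor networks. They considered systematic $X$ rotations (SRX) and amplitude damping (AD) at the circuit level. For one cycle and $d\le7$, they found that AD follows its twirl, whereas SRX departs from its twirl as $d$ grows. Their simulations of $d$ cycles reach $d=5$.

In this work, we replace these observations by theorems for arbitrarily large $d$ at fixed noise strength. For one cycle, the departure under SRX is exponential in $d$. For several cycles, we determine the leading suppression rates of both noise models and of their twirls. Coherent noise turns out not to be systematically worse. With the initial state of Ref. [1], an optimal decoder fails exponentially *less* often than twirling predicts. All results are analytic.

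Section I reviews earlier work, and Section II defines the experiment. Section III develops the bounds, Section IV gives the results, and Section V concludes. Appendices A and B contain the two longer proofs.

## I. Beyond finite distances

Differences between coherent noise and its twirl have been seen numerically in many settings [3–6]. Hines et al. [6] add the amplitudes of faults that flip the same detectors, and find that twirling can err in either direction. Stabilizer signs are known to control whether coherent errors add or cancel [7], and hook errors are known to shorten the distance of color code circuits [8]. These mechanisms drive our results.

Analytic comparisons for topological codes have used expansions for small codes [9] or an angle that shrinks with the distance [10]. At a fixed angle, recent work proves thresholds at code capacity [11,12] and for single-shot codes at the circuit level [13]. These are upper bounds on the failure probability with unsharp rates, so they cannot separate a noise model from its twirl.

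A separation needs two further ingredients. One is an upper bound with the sharp rate. The other is a lower bound that survives interference with an extensive number of other faults. To our knowledge, no exponential separation at a fixed angle has previously been proved for a topological memory under circuit-level noise.

## II. Problem formulation

### A. The hexagonal color code

Let $d=2n+1$. The sites are the integer pairs $(x,y)$ with $x,y,z\ge0$, where $z=3n-x-y$. A site is a face if $x-y\equiv2\pmod 3$, and a data qubit otherwise. We call $x$ the *row*. Faces with $x\equiv0,1,2$ are blue, red and green, respectively. A face $f$ contains those of the qubits

$$q_1,\dots,q_6=f+(-1,0),\ f+(-1,1),\ f+(0,1),\ f+(0,-1),\ f+(1,-1),\ f+(1,0)$$

that exist. The operator $\bar Z$ acts on the $d$ qubits of row 0.

A cycle has layers $0,\dots,7$. Layer 0 prepares, for each face, a $Z$ ancilla in $|0\rangle$ and an $X$ ancilla in $|+\rangle$. The $Z$ ancilla is the target of a CNOT from $q_i$ in layer $i$. The $X$ ancilla controls a CNOT onto $q_i$ in layer $i+1$. Both are then measured. After $C$ cycles the data are measured in the $Z$ basis.

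Noise acts on every qubit after every layer, and measurements are noiseless. SRX applies $e^{-i\theta X}$, and its twirl applies $X$ with probability $\sin^2\theta$. AD has decay probability $\gamma$. This is our reading of the experiment of Ref. [1], which uses the schedule of Ref. [2]. All constants below refer to the circuit as defined here.

We consider two initial states. The *product start* $|0\cdots0\rangle$ is the one used in Ref. [1]. The *code start* is $|\bar0\rangle$, with all stabilizers equal to $+1$.

### B. Suppression rates

The detector $(f,t)$, for $1\le t\le C+1$, is the change of the $Z$ check of $f$ between cycles $t-1$ and $t$. Cycle $C+1$ stands for the final readout. A decoder sees the detector values $s$ and the $X$-ancilla outcomes, and predicts the measured bit $l$ of $\bar Z$.

Let $P$ be the smallest failure probability of any decoder. The *suppression rate* is $\rho=P^{1/n}$. Throughout, $A$ denotes absolute constants that may change from line to line.

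## III. Methods

### A. Faults and their signatures

Add virtual faces at $x=-1$ (green), $y=-1$ (red) and $z=-1$ (blue). A data qubit in row $x$ then lies in three faces, in rows $x+1,x,x-1$, and meets their $Z$ ancillas in that order. The *signature* of an $X$ error is the set of real and virtual detectors it flips. It flips $l$ exactly when its signature contains a virtual green detector.

Let $m_f=\pm1$ be the value of the $X$ stabilizer of $f$. An error on its $X$ ancilla after layer $k$ acts as $X$ on $q_1,\dots,q_{k-1}$, each just after its CNOT. Equivalently, it acts as $m_f$ times $X$ on the remaining qubits. This leaves four kinds of nontrivial faults.

1. A **data fault** in cycle $t$ flips $(f,t+1)$ for the faces that the qubit has already met, and $(f,t)$ for the others.
2. A **measurement fault** flips $(f,t)$ and $(f,t+1)$.
3. A **hook** flips the faces $(x,y)$ and $(x,y+3)$ at one time $t$. It arises *early*, on $q_1q_2$ of a face in row $x+1$, after layer 3 of cycle $t$. It arises *late*, on $q_5q_6$ of a face $f$ in row $x-1$, after layer 5 of cycle $t-1$. The two errors are equal up to the factor $m_f$.
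4. A **triple** arises after layer 4 on a weight-six face $(x,y)$. It flips $(x-1,y-1)$ at time $t$, and $(x,y)$ and $(x+1,y+1)$ at time $t+1$.

Weight-four faces produce only data faults and hooks. A hook is *paired*, with two locations, if $x\ge1$ and $2\le t\le C$. Otherwise it has at most one location. Hooks ending on a virtual blue face may have one more.

Data faults and triples are *odd*: they contain one face of each color, in three consecutive rows. A data fault in row 0 is a *conversion*.

Every fault has two or no red and blue detectors. Those with two are the edges of the red–blue restricted graph [14]. Give its vertices the *height*

$$Y=\tfrac{y+1}{3}\ \text{(red)},\qquad Y=\tfrac{2y+1}{6}\ \text{(blue)},$$

and the *depth* $\lfloor x/3\rfloor$. Hooks change $Y$ by $\pm1$, odd faults by $\pm\frac12$, and measurement faults by 0. A step is *forward* if it increases $Y$. Virtual red faces have height 0, and a virtual blue face of depth $k$ has height $n+\frac12-k$.

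A *line* consists of the detectors with a given row and time. Let $B_t$ and $R_t$ be the lines in rows 0 and 1. Away from the corners, forward conversions at $B_1$ have the following locations.

| Conversion | Qubit | After layers | Number |
|---|---|---|---|
| $R_1\to B_1$ | $y\equiv0$ | 0, 1 | 2 |
| $R_2\to B_1$ | $y\equiv0$ | 2, 3 | 2 |
| $B_1\to R_1$ | $y\equiv2$ | 0 | 1 |
| $B_1\to R_2$ | $y\equiv2$ | 1, 2, and the red $X$ ancilla after layer 2 | 3 |

Under SRX the values $m_f$ never change, and the $X$ ancillas reveal them. They are all $+1$ for the code start, and independent and uniform for the product start.

Defer all measurements and commute the errors to the end. Each becomes an $X$-type Pauli operator acting on a stabilizer state. Choose a linear assignment of such operators to the outcomes $(s,l)$, and use it to define basis states $|s,l\rangle$. An error then shifts the label by its signature and multiplies by a monomial $\chi(m)$ in the $m_f$. Hence, given $m$, the outcome is obtained by measuring

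$$\psi=\prod_j e^{-i\theta_jX^{v_j}}|0,0\rangle .\tag{1}$$

Here $j$ runs over classes of locations with equal signature $v_j$, and $\theta_j=\theta\sum\chi$, summed over the class. A paired hook has $|\theta_j|=\theta(1+m_f)$.

### B. Upper bounds by resummation

Two faults are adjacent if they share a real detector. This adjacency has bounded degree. A set of classes is *logical* if it flips $l$ and no real detector. For weights $\omega_j$, define

$$W(\omega)=\sum_{L\ \text{connected, logical}}\ \prod_{j\in L}\omega_j .$$

For independent flips with probabilities $p_j$, the standard Peierls argument [15] bounds the failure probability of the most-likely-error decoder by $W(2\sqrt{p_j})$. The coherent analogue uses the cluster resummation idea of Han et al. [11].

**Lemma 1.** For each $m$, $P_{\rm SRX}(m)\le2W(\omega)$, with $\omega_j=2|\theta_j|(1+A\theta)$.

*Proof.* We have $P(m)\le\sum_s|\psi(s,0)\psi(s,1)|$. This sum equals $\langle\psi|M|\psi\rangle$ for a contraction $M=\sum_s\varphi_s|s,1\rangle\langle s,0|$ with suitable phases $\varphi_s$.

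Expand the ket and the bra over sets of classes $e$ and $e'$. A term vanishes unless $e+e'$ is logical. In that case $e\cup e'$ has $\mathcal N\ge1$ components $K$ for which $(e+e')\cap K$ is logical. Insert the identity $1=\sum_{k\ge1}(-1)^{k-1}\binom{\mathcal N}{k}$.

Fix $k$ such components, together with their intersections with $e$ and $e'$. Classes adjacent to them contribute cosines, and all other classes resum to unitaries. The resulting term has modulus at most $\prod_K w_K$, where

$$w_K=\prod_{j\in e\cap K}|\theta_j|\prod_{j\in e'\cap K}|\theta_j| .$$

Thus $P(m)\le\min(1,e^{W'}-1)\le2W'$, where $W'=\sum_Kw_K$.

Each $K$ contains a connected logical set $L\subseteq e+e'$. Each class of $L$ lies in exactly one of $e,e'$, which gives the factor $2|\theta_j|$. The rest of $K$ consists of clusters adjacent to $L$, whose sum is at most $(1+A\theta)^{|L|}$. ∎

The next lemma reduces $W$ to a one-dimensional problem. It is proved in Appendix A.

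**Lemma 2.** Let $\omega_j\le A_0\theta$ and $\theta\le\lambda\le5\theta$, with $\theta$ small. There is $A_1$, depending only on $A_0$, with the following property. Suppose that $h$ maps lines to $[\theta,A_0]$, and that from every vertex of every line $\mathcal L$,

$$\frac{\omega_{\rm hook}}{\lambda}\,h(\mathcal L)+\sum_{\text{conversions }\mathcal L\to\mathcal L'}\frac{\omega}{\sqrt\lambda}\,h(\mathcal L')+A_1\theta\le h(\mathcal L).\tag{2}$$

Only forward edges between real red or blue detectors are counted here. Then $W\le dC\,\theta^{-A}\lambda^n$.

For uniformly random $m$ and the weights of Lemma 1, the same bound holds for $\mathbb E_mW$, with $\omega_{\rm hook}$ replaced by its mean.

### C. Lower bounds from a local overlap

Fix a set $T$ of detectors. Let $\Pi_\sigma$ project onto the pattern $\sigma$ on $T$, and let $\bar X$ flip $l$. Put

$$G_\sigma=\langle\psi|\Pi_\sigma\bar X|\psi\rangle,\qquad Q_\sigma=\langle\psi|\Pi_\sigma|\psi\rangle .$$

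By Cauchy–Schwarz, with sums over the $s$ that agree with $\sigma$,

$$|G_\sigma|^2\le4\Big(\sum_s\min_l|\psi(s,l)|^2\Big)\Big(\sum_s\max_l|\psi(s,l)|^2\Big).$$

The last factor is at most $Q_\sigma$. Summing over $\sigma$ and applying Cauchy–Schwarz to the average over $m$ gives

$$P_{\rm SRX}\ge\sum_\sigma\frac{(\mathbb E_mG_\sigma)^2}{4\,\mathbb E_mQ_\sigma}.\tag{3}$$

Every fault that misses $T$ cancels exactly from $G_\sigma$ and $Q_\sigma$. Appendix B evaluates Eq. (3) for a tube $T$ along row 0.

## IV. Results

### A. Coherent over-rotations

**Theorem 1.** There is $\theta_0>0$ such that the following holds for $\theta\le\theta_0$, odd $d\ge\theta^{-2}$ and $1\le C\le d^2$.

(i) For $C=1$ and either start,

$$1-O(\theta)\le\frac{\rho_{\rm PTA}}{2\theta}\le1+\sqrt{2(\sqrt2+\sqrt6)\,\theta}+O(\theta),$$

$$1+\sqrt{12\,\theta}-O(\theta^{3/5})\le\frac{\rho_{\rm SRX}}{2\theta}\le1+4\sqrt\theta+O(\theta).$$

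(ii) For $C\ge2$, up to factors $1+O(\theta^{1/4})$,

$$\rho_{\rm PTA}=2\sqrt2\,\theta,\qquad\rho_{\rm SRX}=\begin{cases}4\theta&\text{for the code start},\\ 2\theta&\text{for the product start}.\end{cases}$$

The lower bounds on $\rho_{\rm SRX}$ hold in the following sense. For each $d$ and $C$, they hold at all angles in $[\theta,\theta+\theta^2]$ except a fraction $\exp(-\theta^{-1/20})$. All other bounds hold at every angle.

*Proof of the upper bounds.* Under the twirl, a class of $k$ locations has weight at most $2\sqrt k\,\theta$. Under SRX it has weight at most $2k\theta(1+A\theta)$. The prefactor in Lemma 2 changes $\rho$ by a factor $1+O(\theta)$.

For $C\ge2$, take $h\equiv1$. Conversions contribute $O(\sqrt\theta)$ to Eq. (2), so $\lambda$ may be taken as $1+O(\sqrt\theta)$ times the largest hook weight. This weight is $2\sqrt2\,\theta$ for the twirl and $4\theta$ for the code start. For the product start, its mean is $2\theta\,\mathbb E(1+m_f)=2\theta$.

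For $C=1$, all hooks in Eq. (2) have weight at most $2\theta(1+A\theta)$, and $B_2$ has no hooks. Let $\alpha_t$ and $\beta_t$ be the above bounds for $R_t\to B_1$ and $B_1\to R_t$. Write $\sum_t\alpha_t\beta_t=4K\theta^2$. The table gives $K=\sqrt2+\sqrt6$ for the twirl and $K=8+O(\theta)$ for SRX.

Take $h(R_t)=\alpha_t/\sqrt{4K\theta^2}$, $h(B_2)=A\sqrt\theta$, and $h=1$ elsewhere. On $B_2$, Eq. (2) holds for large $A$. On all other lines it follows from

$$\frac{2\theta}{\lambda}+\sqrt{\frac{4K\theta^2}{\lambda}}+O(\theta)\le1 .$$

This is satisfied by $\lambda=2\theta\,(1+\sqrt{2K\theta}+O(\theta))$.

*Proof of the lower bounds.* For the twirl, consider the $n$ hooks of the line $R_t$ with $t=\max(C,2)$. Together with a data fault on the corner $(0,3n)$, they form a logical set. Reveal all other faults to the decoder. What remains is a repetition code. If each hook flips with probability $p$, it fails with probability at least

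$$\binom{n}{\lfloor n/2\rfloor}p^{\,n/2+O(1)}(1-p)^n .\tag{4}$$

Up to a factor $1+O(\theta^2)$, $p=\theta^2$ for $C=1$ and $p=2\theta^2$ for $C\ge2$. The lower bounds for SRX are proved in Appendix B. ∎

### B. Amplitude damping

In this subsection, decoders use only the $Z$-type detectors.

**Theorem 2.** For small $\gamma$, odd $d\ge1/\gamma$ and $C\le d^2$, AD and its twirl have the same suppression rate up to a factor $1+O(\gamma^{1/4})$. This rate is $\sqrt{2\gamma}$ for $C=1$ and $2\sqrt\gamma$ for $C\ge2$.

*Proof.* The twirl flips each location with probability $\gamma/2$. Its rate follows from Lemma 2, with $\theta=\sqrt\gamma$ and $h\equiv1$, and from Eq. (4).

For AD itself, discard the $X$-ancilla outcomes. The diagonal of the density matrix then evolves as a classical process. Each $X$ ancilla starts as a fair coin, and each location has an independent trigger, of probability $\gamma$, that resets its bit to 0.

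An $X$ ancilla is only ever a control. It can therefore decay at most once per cycle, and only if its coin is 1. So a given set $S$ of classes all flip with probability at most $\prod_S\hat p_j$. For a class of $k$ locations, $\hat p_j=k\gamma/2$ for hooks and $\hat p_j=k\gamma$ otherwise.

Decode by minimum weight, with weights $\log(1/\hat p_j)$. Failure requires that the flips carry at least half the weight of some connected logical set. This has probability at most $W(2\sqrt{\hat p_j})$, and Lemma 2 gives the upper bound.

For the lower bound, use the logical set of Eq. (4). Hide the triggers at its hook locations and at one corner location, and the coins of the ancillas that carry its hooks. Reveal everything else.

With probability $e^{-O(\gamma n)}$, no revealed trigger fires in rows $\le4$ during the last two cycles, and the corner bit is 1 at the chosen location. The hidden variables then influence no other decay. We again have a repetition code, with $p=\gamma/2$ for $C=1$ and $p=\gamma(1-\gamma/2)$ for $C\ge2$. Eq. (4) completes the proof. ∎

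### C. Pauli twirling comparison

Since $\sqrt{12}-\sqrt{2(\sqrt2+\sqrt6)}>0.68$, Theorem 1 gives the following.

**Corollary.** For small $\theta$, and with the same exceptional angles:

| Experiment | $P_{\rm SRX}/P_{\rm PTA}$ |
|---|---|
| $C=1$, either start | between $e^{\sqrt\theta\,d/3}$ and $e^{3\sqrt\theta\,d}$ |
| $C\ge2$, code start | $2^{(1/4+O(\theta^{1/4}))d}$ |
| $C\ge2$, product start | $2^{-(1/4+O(\theta^{1/4}))d}$ |

The first row is the experiment compared with its twirl in Ref. [1]. The lower bounds in the first two rows also hold when both models are decoded by the most-likely-error decoder of the twirl.

The upper bound in the last row has no exceptional angles. It arises because half of the paired hooks cancel, and the $X$-ancilla outcomes tell the decoder which ones.

## V. Conclusions

At a fixed small angle, Pauli twirling gives the wrong exponential rate for the color code under coherent over-rotations. With repeated cycles, the rate is off by a factor close to $\sqrt2$, in a direction set by the initial state. For amplitude damping, the leading rate is correct.

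These results have limits. We have not computed $\theta_0$, and we make no claim about the thresholds or the angles simulated in Ref. [1]. The lower bounds on $P_{\rm SRX}$ exclude a small, $d$-dependent set of angles. They apply to the concatenated matching decoder of Ref. [2], but we do not bound the ratio for that decoder.

## Appendix A: Counting logical sets

We prove Lemma 2. Let $L$ be a connected logical set.

**The path.** Each fault has an even number of red and green detectors in total. Real detectors cancel in $L$, and the number of virtual green ones is odd. So the number of virtual red ones is odd.

Hence $L$ contains a simple path $\pi$ in the restricted graph from a virtual red to a virtual blue detector. Let $k_1$ be the depth of its end. The off-path faults have even degree at every real red or blue detector.

Define the *slack* as $1-\Delta Y$ for a path edge and as 1 for an off-path fault. Then

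$$|L|=n+\tfrac12-k_1+\sum\text{slack}.\tag{A1}$$

**Knots.** Form intervals of $\pi$ in two ways.

- For each connected component $O$ of the off-path faults, take the smallest interval containing all path edges adjacent to $O$.
- For any two path edges sharing a real green detector, take the smallest interval containing both. Call it a *pair interval*.

Merge intervals that share an edge. A merged interval, together with its off-path components, is a *knot*. The path edges outside knots are hooks, measurement faults and conversions.

All faults containing a given real green detector lie in one knot. So, in each knot, the number of odd faults whose green face lies in a given real row is even.

**A local fact.** Call the row $3g+2$ *green row $g$*. It separates depth $g$ from depth $g+1$. The only forward edge that crosses it outward is a triple $H$ centered on a green face $(x,y)$. This edge runs from $u=((x-1,y-1),t)$ to $v=((x+1,y+1),t+1)$.

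Measure heights from $u$. The other edges containing the green detector of $H$ are as follows, where $q_i$ denotes a data fault on that qubit of the green face.

| Heights | Edges |
|---|---|
| $-\frac12,\ 0$ | $q_4$, $q_5$, the triple centered on the face of $u$ |
| $0,\ \frac12$ | $q_1$, $q_6$ |
| $\frac12,\ 1$ | $q_3$, $q_2$, the triple centered on the face of $v$ |

Suppose the pair interval of $H$ and one of these edges has only forward steps. Then that edge ends at $u$ or starts at $v$. For $q_5$ and $q_2$, the relevant endpoint lies in the wrong row. For the two triples, it has the wrong time, namely $t+1$ and $t+2$ respectively. So the edge is $q_4$ or $q_3$: an inward crossing of the same green row, adjacent to $H$ on $\pi$.

**Paying for the depth.** Fix a vertex of $\pi$ of minimal depth $k_0$, called the pivot. For each $0\le g<k_1$ other than $k_0-1$, $k_0$ and $n-1$, we *select* two odd faults. They lie in one knot and have their green faces in green row $g$.

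- If $g<k_0-1$, no path edge has its green face in this row. Since $L$ is connected and reaches row $-1$, some off-path odd fault does. Parity gives a second one in the same knot.
- If $g>k_0$, then after the pivot the outward crossings of this row outnumber the inward ones. Each green detector belongs to at most one triple $H$. So some outward crossing after the pivot is not a triple sharing its green detector with an inward crossing after the pivot. Select it, and a second fault given by parity.

Two selected faults never bound a pair interval with only forward steps. Otherwise the local fact gives an inward crossing adjacent to the selected $H$. By our choice it precedes the pivot, so the pivot is their common vertex. That vertex has depth $g>k_0$, a contradiction.

Lower the slack of each selected fault by $\frac12$. Let $\nu$ be the resulting total slack of a knot.

**Every knot is costly.** We claim that

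$$\nu\ge\max(1,\ \text{size}/A).\tag{A2}$$

Let the knot have $b$ non-forward path edges, $o$ off-path faults and $b'$ unselected forward odd path edges. Then $\nu\ge b+(o+b')/2$.

Choose a minimal family of its generating intervals that covers its path edges. Each edge is covered at most twice. Every pair interval contains a non-forward edge or an unselected odd edge. So the family has at most $o+2b+2b'$ members.

The ends of an interval differ in height by at most $A(1+|O|)$, with $O$ empty for a pair interval. Forward steps gain at least $\frac12$, and other steps lose at most 1. An interval containing $b_I$ non-forward edges therefore has length at most $A(1+|O|+b_I)$. Summing gives size $\le A\nu$.

Finally, $\nu$ is a positive multiple of $\frac12$. If $\nu=\frac12$, then $b=0$ and $o+b'=1$. There are two cases.

- If $o=1$, the lone off-path fault is selected and has no real red or blue detector. It is then on the corner $(3n,0)$, in green row $n-1$, where nothing was selected.
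- If $o=0$, some pair interval has an unselected end. Parity in its green row gives $b'\ge2$.

Both are contradictions, which proves (A2).

**Summation.** Along $\pi$, the set $L$ is a sequence of items, each a knot or a single edge. Define the *gain* of an item as its size minus its reduced slack. By (A1), the total gain lies in $[n-\frac52,n+\frac12]$. Divide the weight of each item by $\lambda^{\rm gain}$.

At most $A^k$ knots of size $k$ start at a given vertex. By (A2), their normalized weights sum to at most

$$\sum_kA^k(5\theta)^{\max(1,\,k/A)}=O(\theta).$$

Single non-forward edges also contribute $O(\theta)$. Forward hooks and conversions give the first two terms of Eq. (2), and the first and last edges cost a constant factor.

For $A_1$ large enough, the normalized step kernel therefore maps $h$ to at most $(1-\theta/A_0)h$. Summing the geometric series and the $O(dC)$ starting points proves the bound.

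For random $m$, bound all weights by their maxima, except those of the single forward hooks. Hooks at different spatial positions depend on different $m_f$. Each reuse of a position at another time costs at most a factor 2 in the mean.

Each height is crossed forward at most once more than it is crossed backward. So the number of reuses is at most the number of backward edges. Doubling the weights of those edges changes only $A_1$. ∎

## Appendix B: Lower bounds for coherent noise

There are three cases:

- **(a)** $C=1$, either start;
- **(b)** $C\ge2$, code start;
- **(c)** $C\ge2$, product start.

Put $r=\lceil\frac23\log_2(1/\theta)\rceil$, and let $N$ be an odd integer within 2 of $\theta^{-2/3}$.

### 1. Patterns

The real detectors of $B_1$ and $R_2$ form a *chain*, with heights $\frac12,1,\dots,n$. The $d$ conversions along it have independent signatures, so we may choose the basis in Eq. (1) to give them $\chi=1$. The early hooks of $B_1$ and the late hooks of $R_2$ are products of two such conversions, so they also have $\chi=1$.

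A pattern $\sigma=\{u_1<\dots<u_M\}$ of chain detectors cuts $[0,n+\frac12]$ into gaps $i=0,\dots,M$, of lengths $\ell_i$. A *tiling* of a gap covers it with $c_i=\lceil\ell_i\rceil$ chain faults. These are hooks, plus one conversion if $\ell_i$ is a half-integer.

Tiling all even-numbered gaps flips exactly $\sigma$. So does tiling all odd-numbered gaps, and the two choices differ in $l$.

Let $a_i$ count the tilings of an interior gap by locations, and put $a_0=a_M=1$.

- In (a), $a_i=1$ for integer gaps. For half-integer gaps, $a_i=2c_i$ from red to blue and $a_i=3c_i$ from blue to red.
- In (b), we use integer gaps on the red line, with $a_i=2^{\ell_i}$.
- In (c), we use integer gaps on the blue line, with $a_i=1$.

A *word* is an integer gap of length at most $r$. In (a), a word may also be a half-integer gap of length below $r$, followed by ten such integer gaps. A *block* consists of $N$ words. It starts and ends on the red line in (a) and (b), and on the blue line in (c). Every block has an odd number of gaps.

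Give a gap the weight $a_i\theta^{c_i}\lambda^{-\ell_i}$. In (a), put $\lambda=2\theta(1+\delta)$ with $\delta=O(\sqrt\theta)$. Words of the first kind have total weight

$$E=\sum_{c=1}^r(\theta/\lambda)^c=1-2\delta+O(\theta^{2/3}).$$

For words of the second kind, the geometric mean over the two directions is

$$E'=\sqrt6\,\theta\lambda^{-1/2}E^{10}\sum_{c=1}^rc\,(\theta/\lambda)^{c-1}=4\sqrt{3\theta}+O(\theta).$$

The total weight of all blocks is $\frac12[(E+E')^N+(E-E')^N]$. It is at least $\frac12$ for $\delta=\sqrt{12\theta}-A\theta^{2/3}$. In (b) and (c), the total weight is at least 1 for $\lambda=4\theta(1-A\theta^{2/3})$ and $\lambda=2\theta(1-A\theta^{2/3})$, respectively.

Two blocks have the same *type* if they contain equally many gaps of each length, starting color and parity of position. There are $e^{O(r^2)}$ types. Fix a type of total weight at least $e^{-O(r^2)}$. Its blocks have a common length $b\in[N,11Nr]$.

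Let $R=A_2b$, with $A_2$ a large integer. Our patterns consist of the following, in order:

1. a first gap, of length 1 in (a) and (b), or $\frac12$ in (c);
2. $R$ unit gaps;
3. if $n$ is even, two gaps of length $\frac12$, each followed by ten unit gaps;
4. an even number of arbitrary blocks of the fixed type;
5. between $R$ and $R+2b$ unit gaps;
6. a last gap, of length $\frac12$ in (a) and (b), or 1 in (c).

The number of gaps outside the blocks is even, and each of them has $c_i=1$. Define

$$\Delta_i=\sum_{j<i}(-1)^jc_j,\qquad\Delta'_i=\sum_{j<i}(-1)^j\log a_j .$$

Consecutive blocks cancel in both sums. Thus $\Delta_{M+1}=0$, and $|\Delta_i|,|\Delta'_i|\le Ab$ everywhere. At the first and last $R$ vertices, $|\Delta_i|\le1$ and $|\Delta'_i|\le A$. Also $|\Delta'_{M+1}|\le A$.

All our patterns have the same $2w=\sum c_i$ and the same $a^2=\prod a_i$. They satisfy

$$\sum_\sigma a^2\theta^{2w}\ge\lambda^n\exp(-Anr^2/N-AR).\tag{B1}$$

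### 2. All explanations of a pattern

Let $T$ consist of the real detectors with row and time at most $R$. Extend $\sigma$ by zero to $T$. Define

$$Z_\sigma(\xi)=\sum_e\xi^{|e|},$$

where $e$ runs over sets of locations that each touch $T$ and together flip exactly $\sigma$ on $T$.

**Lemma 3.** For $0<\xi\le11\theta$,

$$Z_\sigma(\xi)\le a\,\xi^w e^{\varepsilon n+AR}.$$

Here $\varepsilon=A\theta r^3$ in (a), and $\varepsilon=A\theta^{1/3}r^3$ in (b) and (c). In particular, every such $e$ has $|e|\ge w$.

*Proof.* Call a red or blue detector *terminal* if it is virtual or outside $T$. By parity, $e$ contains edge-disjoint paths such that each $u_i$ is an end of exactly one. The other end is another $u_j$ or a terminal. A path from $u_i$ to $u_{i+1}$ with $c_i$ edges is *short*.

*Green detectors.* A short path is a tiling, except that its odd edge may have a real green detector. Allowing this multiplies $a_i$ by at most a constant. It also requires another fault of $e$ at that green detector.

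Half-integer gaps are far apart, so this other fault is not on a short path and serves only one gap. We may therefore count only tilings, provided we multiply by a constant the weight of every other fault that has a green detector.

*Faults on no path.* These form clusters, connected through detectors of $T$. A cluster lies within bounded distance of the chain, or is adjacent to a non-short path, or flips nothing in $T$. In the last case it has at least two faults. Summing over clusters gives a factor $\exp(A\xi n+A\xi^2|T|)$, and a factor $1+A\xi$ per edge of the non-short paths.

*Single paths.* Let $\kappa=1$ in (a) and $\kappa=2$ otherwise. Consider walks of net height $\ell$ with $k$ steps other than forward hooks. These steps have at most $\binom{\lfloor\ell\rfloor+2k}{k}$ placements, and each has slack at least $\frac12$. The total weight of all walks is therefore at most

$$A(\kappa\xi)^\ell e^{A\sqrt\xi\,\ell}.$$

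We split this bound into a factor $A(\kappa\xi)^{\ell_i}$ for each gap that the path spans. The same count bounds the non-short paths from $u_i$ to $u_{i+1}$ by $Ar^3\kappa^{\ell_i}\xi^{c_i+1}$.

Put $q_i=\kappa^{\ell_i}/a_i$. Then $q_i\le A$, except inside the blocks of case (c), where $q_i\le2\theta^{-2/3}$.

*Systems of paths.* Let $S$ index the vertices whose paths end at a terminal. Let $n_i$ count the other paths that span gap $i$, and let $f_i=n_i\bmod2$. Given $S$ and the $n_i$, there are at most $\prod_i\max(1,n_i)$ pairings.

The parity $f_i$ alternates, except at vertices of $S$. With $\mu_i=a_i\xi^{c_i}$, summation by parts therefore gives

$$\prod_i\mu_i^{f_i}\le A\,a\,\xi^w\prod_{i\in S}\xi^{-|\Delta_i|}e^{|\Delta'_i|}.\tag{B2}$$

We now compare the weight of each gap with $\mu_i^{f_i}$. The ratio is 1 if $n_i=0$. The other cases are as follows.

- If $n_i=1$ and the path joins $u_i$ to $u_{i+1}$, the ratio is at most $1+Aq_ir^3\xi$.
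- If $n_i=1$ and the path spans further gaps, the ratio is at most $Aq_i$ for an integer gap and $A\xi^{-1/2}$ for a half-integer gap. The path passes over an end of the gap. That vertex is in $S$, or the next gap has at least two paths. We charge the ratio to that vertex or gap.
- For an integer gap, the ratios for all $n_i\ge2$ sum to at most $A\xi^2$.
- For a half-integer gap, the ratio is at most $A\xi$ for $n_i=2$. The ratios for $n_i\ge3$ sum to at most $A\xi^{1/2}$. In that case both neighbors have at least two paths, and we transfer a factor $\xi^{1/4}$ from each.

An integer gap has at most one half-integer neighbor. After these transfers, each gap with $n_i\ge2$ thus has weight at most $A\xi$ in (a) and (b), and at most $A\theta^{2/3}$ in (c).

A vertex of $S$ at graph distance $D$ from the terminals contributes at most $(A\xi)^D$, times its factor in (B2) and its charges. For the first and last $R$ vertices, $D\ge1\ge|\Delta_i|$ and the charges are bounded, so the product is at most $A$. For all other vertices $D\ge R/3$, and the product is at most $\xi$ when $A_2$ is large.

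The set $S$ and the values $n_i\ge2$ determine all the $n_i$. Summing over them proves the bound, since $|T|\le AnR\min(R,C+1)$. Letting $\xi\to0$ gives $|e|\ge w$. ∎

### 3. Controlling interference

Let the actual angle be $\theta'\in[\theta,\theta+\theta^2]$, and put $\xi=\tan\theta'$. Let $J=O(|T|)$ be the number of locations touching $T$. Expanding their rotations gives

$$Q_\sigma\le Z_\sigma(\xi)^2,\qquad\mathbb E_mG_\sigma=(\cos\theta')^{2J}F_\sigma(\xi),$$

where

$$F_\sigma(\xi)=\sum_{e,e'}(-i\xi)^{|e|}(i\xi)^{|e'|}\,\mathbb E_m[\chi(e)\chi(e')].$$

The sum runs over pairs that flip $\sigma$ on $T$, agree on all real detectors, and differ in $l$.

For both starts, each expectation is 0 or 1. By Lemma 3, the lowest order is $\xi^{2w}$, where $|e|=|e'|=w$ and the phases cancel. The pairs of tilings show that its coefficient $F_0$ is at least $a^2/A$.

For complex $\xi$, we have $|F_\sigma(\xi)|\le Z_\sigma(|\xi|)^2$. Hence the polynomial $\phi_\sigma=F_\sigma/(F_0\xi^{2w})$ satisfies

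$$\phi_\sigma(0)=1,\qquad|\phi_\sigma(\xi)|\le e^{2\varepsilon n+AR}\quad\text{for }|\xi|\le11\theta .$$

We use Cartan's minimum modulus theorem [16, Ch. I, Thm. 11]. Suppose $\phi$ is holomorphic with $|\phi|\le B$ on $|\xi|\le2eR_0$, and $\phi(0)=1$. Then, for $0<\eta\le3e/2$,

$$\log|\phi|\ge-\Big(2+\log\frac{3e}{2\eta}\Big)\log B$$

on $|\xi|\le R_0$, outside discs whose radii sum to at most $4\eta R_0$.

Take $R_0=2\theta$ and $\eta=\frac{\theta}{32}\exp(-\theta^{-1/20})$. For each $\sigma$, the excluded angles form at most a fraction $\frac12\exp(-\theta^{-1/20})$ of the window. By Markov's inequality, outside a fraction $\exp(-\theta^{-1/20})$ of the window, at least half of the patterns are not excluded.

At such an angle, Eq. (3), Lemma 3 and (B1) give

$$P_{\rm SRX}\ge\lambda^n\exp\!\big[-A\theta^{-1/20}(\varepsilon n+R)-Anr^2/N\big].$$

We have $d\ge\theta^{-2}$ and $R=O(\theta^{-2/3}r)$. The exponent is therefore $O(\theta^{3/5})\,n$ in (a), and $O(\theta^{1/4})\,n$ in (b) and (c). With the values of $\lambda$ found above, this completes the proof of Theorem 1. ∎
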